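\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{convention}{Convention}
\newtheorem{remark}{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\vx}{\vec{x}}
\newcommand{\vy}{\vec{y}}
\newcommand{\vt}{\vec{t}}
\newcommand{\dxt}{d_{\vx\vt}}
\newcommand{\true}{\mathsf{true}}
\newcommand{\false}{\mathsf{false}}
\newcommand{\body}{\mathit{body}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\Ex}{\boldsymbol{\exists}}
\newcommand{\All}{\boldsymbol{\forall}}
\newcommand{\skipp}{\mathbf{skip}}
\newcommand{\tellp}[1]{\mathbf{tell}(#1)}
\newcommand{\whenp}[2]{\mathbf{when}\ #1\ \mathbf{do}\ #2}
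\newcommand{\absp}[3]{(\mathbf{abs}\ #1;#2)\,#3}
\newcommand{\localp}[2]{(\mathbf{local}\ #1)\,#2}
\newcommand{\nextp}[1]{\mathbf{next}\ #1}
\newcommand{\unlessp}[2]{\mathbf{unless}\ #1\ \mathbf{next}\ #2}

\title{A Short Soundness Proof for the Abstract Interpretation of\\
Temporal Concurrent Constraint Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Timed concurrent constraint programming (\texttt{tcc}) and its universal
extension (\texttt{utcc}) describe reactive and mobile systems by means of
constraints. Falaschi, Olarte and Palamidessi defined a concrete and an
abstract denotational semantics for these languages. Their main theorem says
that the second over-approximates the first, for every program and every upper
correct abstract constraint system. We give a short proof of this theorem. The
parametric ask of \texttt{utcc} is handled by observing that every instance of
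an abstracted sequence is the abstraction of a concrete instance. A structural
induction and Tarski's theorem then finish the argument, with no appeal to
continuity, fixpoint iterates or properties of process substitution. The same
proof validates a more precise abstraction of the time-out operator.
\end{abstract}

\noindent\textbf{Keywords:} Timed Concurrent Constraint Programming, Abstract
Interpretation, Denotational Semantics, Fixpoint Transfer.

\section{Introduction}

In Concurrent Constraint Programming (\texttt{ccp}) \citep{SRP91}, processes
communicate through a store of partial information. A process may add a
constraint to the store, or wait until the store entails one. The timed
language \texttt{tcc} \citep{SJG94} runs one such computation in each time-unit,
so the behavior of a program is described by sequences of constraints. Its
extension \texttt{utcc} \citep{OV08} has a parametric ask, which starts a copy
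of its body for every tuple of terms satisfying its guard. Private names can be
communicated in this way.

\citet{FOP15}, cited below as FOP, developed a framework for the static
analysis of both languages. A process $P$ denotes a set $\sem{P}$ of sequences
of constraints. A map $\alpha$ into an abstract constraint system determines a
second denotation $\sem{P}^\alpha$. Their central result, \emph{Soundness of
the approximation} (FOP, Section~4.3), is
\[
s\in\sem{P}\quad\Longrightarrow\quad\alpha(s)\in\sem{P}^\alpha .
\]
It underlies their secrecy, groundness and suspension analyses.

The proof in FOP is a lexicographic induction on fixpoint iterates and process
structure, supported by seven auxiliary statements. Three of them establish
the continuity of the two semantic operators. The other four translate the
denotation of a parametric ask into a family of substituted processes, once in
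the concrete semantics and once in the abstract one.

We show here that both developments can be dispensed with. The parametric ask
quantifies over certain variants of a sequence, which we call its
\emph{instances}. Abstract instances lift to concrete ones
(Lemma~\ref{lem:lift}), so the quantifier passes through $\alpha$ directly, for
arbitrary sets of sequences. Recursion is then settled by one application of
Tarski's theorem. The whole argument is in Section~\ref{sec:sound} and takes
about a page. It covers all programs, and it does not need $\alpha$ to be
surjective, cylindrification to be continuous, or recursion to be guarded. The
theorem compares two denotational semantics. FOP also relate the concrete one
to an operational semantics, and those separate results are neither used nor
reproved here.

The definitions and the theorem are due to FOP, following their conference
paper \citep{FOP09}. The conditions on $\alpha$ and the treatment of guards go
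back to \citet{GDL95}, \citet{FGMP93} and \citet{ZGL97}. Our tools are
classical. The passage from equations to fixpoints is the fixpoint transfer of
\citet{CC79}, and Lemma~\ref{lem:lift} is the ``back'' condition for bounded
morphisms in modal logic \citep{BRV01}. The uniqueness step that ends its proof
is FOP's observation on equality and variants, which we reprove in one line.
Our contribution is to lift instances along $\alpha$, and to notice that the
parametric ask requires nothing else.

Sections~\ref{sec:prelim} and~\ref{sec:den} recall the language and its
concrete semantics. Section~\ref{sec:abs} defines the abstract semantics and
proves it sound. Section~\ref{sec:app} applies the proof to time-outs, and
Section~\ref{sec:concl} discusses related work.

\section{Preliminaries}\label{sec:prelim}

We list only those axioms of FOP that will be needed. Constraints that entail
each other are identified, and $c\le e$ means that $e$ entails $c$.

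\begin{definition}[Constraint System]
A constraint system is a lattice $\langle\cC,\le,\sqcup,\true,\false\rangle$
with least element $\true$ and greatest element $\false$, together with a
monotone map $\exists x:\cC\to\cC$ for each variable $x$, such that
\[
\text{(C1)}\ \ \exists x\,c\le c,\qquad
\text{(C2)}\ \ \exists x(c\sqcup\exists x\,e)=\exists x\,c\sqcup\exists x\,e,
\qquad
\text{(C3)}\ \ \exists x\exists y\,c=\exists y\exists x\,c .
\]
It also has diagonal elements, subject to Convention~\ref{conv:diag} below.
\end{definition}

For a finite tuple $\vx=x_1,\dots,x_n$ we put
$\exists\vx=\exists x_1\cdots\exists x_n$. Laws (C1) and (C2) hold for tuples
as well. For (C2), note that by (C3) the constraint $\exists\vx\,e$ has the
form $\exists x_i\,e_i$ for each $i$, so the one-variable law can be applied
to $x_n,\dots,x_1$ in turn.

\begin{convention}[Diagonal elements]\label{conv:diag}
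Let $\vx$ be a tuple of distinct variables. A tuple of terms $\vt$ of the same
length is \emph{admissible} for $\vx$ if it contains no variable of $\vx$. The
diagonal element $\dxt$ stands for the equation $\vx=\vt$. For admissible $\vt$
it obeys the usual laws of equality:
\[
\text{(E1)}\ \ \exists\vx\,\dxt=\true,\qquad\qquad
\text{(E2)}\ \ c\le\dxt\sqcup\exists\vx(c\sqcup\dxt).
\]
\end{convention}

These laws belong to the equality theory that FOP assume throughout. The first
says that $\vx$ can take the value of $\vt$. The second is substitution of
equals. FOP record it with their notation for admissible substitutions, and
apply it to the abstract system in their Appendix~D.

\begin{notation}[Sequences]
$\cC^\omega$ is the set of infinite sequences $s=s(1).s(2)\ldots$ of
constraints. We write $s^+$ for $s(2).s(3)\ldots$ and $c^\omega$ for
$c.c\ldots$ The order, $\sqcup$ and $\exists\vx$ act on sequences pointwise.
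Hence all the laws above hold for sequences, with $\dxt^{\,\omega}$ in place of
$\dxt$.
\end{notation}

\subsection{Timed CCP and \texttt{utcc}}

\begin{definition}[Processes and Programs]
Processes are given by the grammar
\[
\begin{array}{rcl}
P,Q&::=&\skipp\ \mid\ \tellp{c}\ \mid\ \whenp{c}{Q}\ \mid\ \absp{\vx}{c}{Q}
\ \mid\ P\parallel Q\\
&\mid&\localp{\vx}{Q}\ \mid\ \nextp{Q}\ \mid\ \unlessp{c}{Q}\ \mid\ p(\vt).
\end{array}
\]
A program $\cD.P$ consists of a process $P$ and a set $\cD$ containing one
declaration $p(\vx)\mathrel{:\!-}Q$ for each process name $p$. The
\emph{body} of the call $p(\vt)$ is the process $\body(p(\vt))=Q[\vt/\vx]$.
\end{definition}

Here $\mathbf{when}$ is the ordinary ask and $\mathbf{abs}$ is the parametric
ask. The language \texttt{tcc} is the fragment without $\mathbf{abs}$. The
time-out $\unlessp{c}{Q}$ starts $Q$ in the next time-unit if the present one
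ends without $c$ being entailed. FOP implement $Q[\vt/\vx]$ with a local
variable declaration and an auxiliary recursive process, whose declaration we
count as part of $\cD$. All that matters below is that each call has a body.

\section{A Denotational Model}\label{sec:den}

The denotation of $P$ is meant to collect the sequences to which $P$ has
nothing to add. The two binders are interpreted by operators on sets of
sequences. We recall FOP's definitions, giving names to their parts.

\begin{definition}[Variants, Instances and Quantifiers]\label{def:quant}
Let $s,s'\in\cC^\omega$ and $S\subseteq\cC^\omega$.
\begin{itemize}
\item $s'$ is an \emph{$\vx$-variant} of $s$ if $\exists\vx\,s'=\exists\vx\,s$.
\item $s'$ is an \emph{$\vx$-instance} of $s$ if it is an $\vx$-variant of $s$
and $\dxt^{\,\omega}\le s'$ for some admissible $\vt$.
\item $s$ is \emph{$\vx$-saturated in $S$} if $s$ and all its $\vx$-instances
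belong to $S$.
\end{itemize}
We define
\begin{align*}
\Ex\vx(S)&=\{s\in\cC^\omega\mid\text{some $\vx$-variant of $s$ is in $S$}\},\\
\All\vx(S)&=\{s\in S\mid s=\exists\vy\,r\text{ for some tuple $\vy$ and some
$r$ that is $\vx$-saturated in $S$}\}.
\end{align*}
\end{definition}

An \emph{interpretation} $I$ assigns a subset of $\cC^\omega$ to each call.
Given $I$, every process receives a set $\sem{P}_I\subseteq\cC^\omega$:
\[
\begin{array}{lcl}
\sem{\skipp}_I&=&\cC^\omega\\
\sem{\tellp{c}}_I&=&\{s\mid c\le s(1)\}\\
\sem{\whenp{c}{Q}}_I&=&\{s\mid c\le s(1)\text{ implies }s\in\sem{Q}_I\}\\
\sem{\absp{\vx}{c}{Q}}_I&=&\All\vx(\sem{\whenp{c}{Q}}_I)\\
\sem{Q\parallel R}_I&=&\sem{Q}_I\cap\sem{R}_I\\
\sem{\localp{\vx}{Q}}_I&=&\Ex\vx(\sem{Q}_I)\\
\sem{\nextp{Q}}_I&=&\{s\mid s^+\in\sem{Q}_I\}\\
\sem{\unlessp{c}{Q}}_I&=&\{s\mid c\le s(1)\text{ or }s^+\in\sem{Q}_I\}\\
\sem{p(\vt)}_I&=&I(p(\vt)).
\end{array}
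\]
Interpretations form a complete lattice under pointwise inclusion. Each
right-hand side grows with the sets occurring in it, so $\sem{P}_I$ is monotone
in $I$. We use one external result, the theorem of \citet{Tarski55}: \emph{a
monotone map $F$ on a complete lattice has a greatest fixpoint, and this
fixpoint lies above every $X$ such that $X\le F(X)$.}

\begin{definition}[Concrete Semantics]
Let $T(I)(q)=\sem{\body(q)}_I$ for each call $q$, and let $I^*$ be the greatest
fixpoint of $T$. The semantics of $\cD.P$ is $\sem{P}=\sem{P}_{I^*}$.
\end{definition}

\begin{remark}[The order on denotations]\label{rem:order}
FOP take the least fixpoint under \emph{reverse} inclusion, among
interpretations whose values contain $\false^\omega$. This is the same
interpretation. Their fixpoint is included in $I^*$, so the values of $I^*$
contain $\false^\omega$. Thus $I^*$ lies in their domain, where it is the least
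fixpoint.
\end{remark}

\section{Abstract Interpretation Framework}\label{sec:abs}

\subsection{Abstract Constraint Systems}

Let $\cA$ be a second constraint system over the same variables and terms. We
write $\dxt^{\,\alpha}$ for its diagonal elements, and reuse the symbols $\le$,
$\sqcup$ and $\exists$.

\begin{definition}[Correctness]\label{def:corr}
A monotone map $\alpha:\cC\to\cA$ is \emph{upper correct} if
\[
\text{(A1)}\ \ \alpha(\exists\vx\,c)=\exists\vx\,\alpha(c),\qquad\qquad
\text{(A2)}\ \ \alpha(\dxt)=\dxt^{\,\alpha}
\]
for all $c$, $\vx$ and $\vt$. We apply $\alpha$ to sequences pointwise, and
write $\alpha(S)$ for the image of a set $S$.
\end{definition}

FOP require in addition that $\alpha$ be surjective. From now on $\alpha$ is
any upper correct map.

\subsection{Abstract Semantics}

For $a\in\cA$ and $c\in\cC$, write $a\vdash_{\cA}c$ if every $e\in\cC$ with
$a\le\alpha(e)$ satisfies $c\le e$. An abstract interpretation $X$ assigns a
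subset of $\cA^\omega$ to each call. The set
$\sem{P}^\alpha_X\subseteq\cA^\omega$ is given by Definition~\ref{def:quant}
and the equations of Section~\ref{sec:den}, read over $\cA$ and $X$, with three
changes:
\[
\begin{array}{lcl}
\sem{\tellp{c}}^\alpha_X&=&\{w\mid\alpha(c)\le w(1)\}\\
\sem{\whenp{c}{Q}}^\alpha_X&=&\{w\mid w(1)\vdash_{\cA}c\text{ implies }
w\in\sem{Q}^\alpha_X\}\\
\sem{\unlessp{c}{Q}}^\alpha_X&=&\cA^\omega .
\end{array}
\]
As before, $\sem{P}^\alpha_X$ is monotone in $X$.

\begin{definition}[Abstract Semantics]
Let $T^\alpha(X)(q)=\sem{\body(q)}^\alpha_X$, and let $X^*$ be the greatest
fixpoint of $T^\alpha$. The abstract semantics of $\cD.P$ is
$\sem{P}^\alpha=\sem{P}^\alpha_{X^*}$.
\end{definition}

By the argument of Remark~\ref{rem:order}, this is the abstract semantics of
FOP.

\subsection{Soundness of the Approximation}\label{sec:sound}

We begin with the lemma that accounts for the parametric ask.

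\begin{lemma}[Lifting of instances]\label{lem:lift}
Let $s\in\cC^\omega$. Every $\vx$-instance of $\alpha(s)$ equals $\alpha(s')$
for some $\vx$-instance $s'$ of $s$.
\end{lemma}

\begin{proof}
Let $w$ be an $\vx$-instance of $\alpha(s)$. Thus
$\exists\vx\,w=\exists\vx\,\alpha(s)$ and $\delta\le w$, where
$\delta=(\dxt^{\,\alpha})^\omega$ for an admissible $\vt$. Put
\[
s'=\dxt^{\,\omega}\sqcup\exists\vx\,s .
\]
By (C2) and (E1), $\exists\vx\,s'=\exists\vx\,s$, so $s'$ is an $\vx$-instance
of $s$. Applying $\alpha$, we get $\delta\le\alpha(s')$ from monotonicity and
(A2), and $\exists\vx\,\alpha(s')=\exists\vx\,\alpha(s)=\exists\vx\,w$ from
(A1). Now every $u\in\cA^\omega$ with $\delta\le u$ satisfies
\[
u\ \le\ \delta\sqcup\exists\vx(u\sqcup\delta)\ =\ \delta\sqcup\exists\vx\,u
\ \le\ u
\]
by (E2) and (C1). Hence
$w=\delta\sqcup\exists\vx\,w=\delta\sqcup\exists\vx\,\alpha(s')=\alpha(s')$.
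\end{proof}

Next we compare the two sets of equations. No fixpoint is involved at this
stage.

\begin{lemma}[Soundness of the equations]\label{lem:eq}
If $\alpha(I(q))\subseteq X(q)$ for every call $q$, then
$\alpha(\sem{P}_I)\subseteq\sem{P}^\alpha_X$ for every process $P$.
\end{lemma}

\begin{proof}
We use induction on the structure of $P$. Let $s\in\sem{P}_I$. For $\skipp$ and
$\mathbf{unless}$ the abstract denotation is all of $\cA^\omega$. The case of a
call is the hypothesis, and that of $\tellp{c}$ is the monotonicity of
$\alpha$. For $Q\parallel R$ and $\nextp{Q}$ the inductive hypothesis applies
directly, since $\alpha(s^+)=\alpha(s)^+$. Three cases remain.

\smallskip\noindent\textbf{Case} $P=\whenp{c}{Q}$.
Suppose $\alpha(s(1))\vdash_{\cA}c$. Taking $e=s(1)$ in the definition of
$\vdash_{\cA}$ gives $c\le s(1)$. So $s\in\sem{Q}_I$, and
$\alpha(s)\in\sem{Q}^\alpha_X$ by induction.

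\smallskip\noindent\textbf{Case} $P=\localp{\vx}{Q}$.
Some $\vx$-variant $s'$ of $s$ lies in $\sem{Q}_I$. By (A1), $\alpha(s')$ is an
$\vx$-variant of $\alpha(s)$, and by induction it lies in $\sem{Q}^\alpha_X$.

\smallskip\noindent\textbf{Case} $P=\absp{\vx}{c}{Q}$.
Let $S=\sem{\whenp{c}{Q}}_I$ and $W=\sem{\whenp{c}{Q}}^\alpha_X$. The argument
for $\mathbf{when}$ used only the inductive hypothesis for $Q$, so
$\alpha(S)\subseteq W$. We have $s\in S$ and $s=\exists\vy\,r$, where $r$ is
$\vx$-saturated in $S$. By Lemma~\ref{lem:lift}, $\alpha(r)$ and all its
$\vx$-instances lie in $\alpha(S)$, so $\alpha(r)$ is $\vx$-saturated in $W$.
Moreover $\alpha(s)\in W$, and $\alpha(s)=\exists\vy\,\alpha(r)$ by (A1).
Therefore $\alpha(s)\in\All\vx(W)$.
\end{proof}

The main theorem of FOP follows by using this lemma twice.

\begin{theorem}[Soundness of the approximation]\label{thm:main}
Let $\alpha:\cC\to\cA$ be upper correct and let $\cD.P$ be a \texttt{utcc}
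program. If $s\in\sem{P}$, then $\alpha(s)\in\sem{P}^\alpha$.
\end{theorem}

\begin{proof}
Put $X(q)=\alpha(I^*(q))$. Since $I^*=T(I^*)$, Lemma~\ref{lem:eq} gives
\[
X(q)\ =\ \alpha(\sem{\body(q)}_{I^*})\ \subseteq\ \sem{\body(q)}^\alpha_X
\ =\ T^\alpha(X)(q)
\]
for every call $q$. By Tarski's theorem, $X(q)\subseteq X^*(q)$ for every $q$.
So Lemma~\ref{lem:eq} applies to $I^*$ and $X^*$, and yields
$\alpha(\sem{P})\subseteq\sem{P}^\alpha$.
\end{proof}

\section{Application: A Sharper Time-out}\label{sec:app}

FOP interpret every time-out as $\cA^\omega$. They show that testing its guard
with $\vdash_{\cA}$ is unsound, and conclude that no better safe choice is
available. A time-out, however, calls for a \emph{necessary} condition for
entailment, whereas $\vdash_{\cA}$ is a sufficient one. The monotonicity of
$\alpha$ supplies such a condition.

\begin{proposition}[Refined time-out]
Replace the abstract equation for $\mathbf{unless}$ by
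\[
\sem{\unlessp{c}{Q}}^\alpha_X=\{w\mid\alpha(c)\le w(1)\text{ or }
w^+\in\sem{Q}^\alpha_X\}.
\]
Then Theorem~\ref{thm:main} still holds, and the new semantics is included in
the old one. If $\alpha$ is the identity on $\cC$, the new semantics equals the
concrete one.
\end{proposition}

\begin{proof}
The new equation is monotone, and only one case of Lemma~\ref{lem:eq} changes.
Let $s\in\sem{\unlessp{c}{Q}}_I$. If $c\le s(1)$, then
$\alpha(c)\le\alpha(s(1))$. Otherwise $s^+\in\sem{Q}_I$, and
$\alpha(s)^+\in\sem{Q}^\alpha_X$ by induction. The proof of
Theorem~\ref{thm:main} is unchanged.

For each $X$, structural induction shows that the new denotation of a process
is included in the old one. By Tarski's theorem the same inclusion holds
between the two greatest fixpoints, and hence between the two semantics.
Finally, if $\alpha$ is the identity, then $a\vdash_{\cA}c$ means $c\le a$, so
all nine equations are the concrete ones.
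\end{proof}

The gain can be strict. Let $\alpha$ be the identity and let $c,e\ne\true$. The
old denotation of $\unlessp{c}{\tellp{e}}$ contains $\true^\omega$, and the new
one does not.

\section{Concluding Remarks}\label{sec:concl}

Avoiding iterates also repairs a step in the argument of FOP. That argument
assumes that $I^*$ is reached after finitely many applications of $T$. This
fails for $p()\mathrel{:\!-}\tellp{c}\parallel\nextp{p()}$ with $c\ne\true$,
because the $n$-th iterate constrains only the first $n$ time-units. Passing to
the limit would require continuity, which $\Ex$ does not have on their domain.
In the Herbrand constraint system, let
\[
S_n=\{\false^\omega\}\cup\{(x=f^m(a))^\omega\mid m\ge n\}.
\]
Then $\true^\omega\in\Ex x(S_n)$ for all $n$, while
$\Ex x(\bigcap_nS_n)=\{\false^\omega\}$. Theorem~\ref{thm:main} is unaffected.
It also holds if both semantics are defined as the intersections of their
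finite iterates, starting from $\cC^\omega$ and $\cA^\omega$. Indeed,
Lemma~\ref{lem:eq} relates the $n$-th iterates by induction on $n$, and hence
relates their intersections.

The frameworks of \citet{FGMP93} and \citet{ZGL97} treat untimed \texttt{ccp}.
Those of \citet{CTV11} and \citet{CGTV17} treat \texttt{tccp}, a different
timed language whose store accumulates over time. None of these languages has a
parametric ask, so the step taken in Lemma~\ref{lem:lift} does not arise there.
The idea behind Section~\ref{sec:app}, that positive and negative guards need
different approximations, is already present in the work on \texttt{tccp} by
\citet{AGPV05} and \citet{CTV11}.

The proof of Theorem~\ref{thm:main} uses the semantic equations only through
their monotonicity and Lemma~\ref{lem:eq}. To extend the language with a new
construct, it is therefore enough to give monotone equations for it and to
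check one more case of that lemma.

\end{document}
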